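\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\F}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Fixed points of arbitrary coprime groups of automorphisms]{On the Fitting height of finite groups and of fixed points of arbitrary coprime groups of automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a finite group $A$ act on a finite soluble group $G$ of coprime order, and let $\ell(A)$ be the length of a longest chain of subgroups of $A$. For soluble $A$, theorems of Thompson and Turull bound the Fitting height $h(G)$ in terms of $h(C_G(A))$ and $\ell(A)$. We show that such a bound exists for every $A$. It follows from the inclusion $F(C_G(A))\le F_{6\ell(A)+1}(G)$ for groups $G$ of odd order.

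We also show that the difference $h(G)-h(C_G(A))$ is bounded in terms of $|A|$ alone, and that it is at most $2\ell(A)$ if all prime divisors of $|G|$ exceed $6|A|^2$.
\end{abstract}

\maketitle

\section{Introduction}

The distance of a finite soluble group $G$ from being nilpotent is measured by its \textit{Fitting height} $h(G)$, the length of the Fitting series $F(G)=F_1(G)\le F_2(G)\le\cdots$. For an arbitrary finite group, the generalized Fitting subgroup gives in the same way the \textit{generalized Fitting height} $h^*(G)$. For a finite group $A$, let $\ell(A)$ be the length of a longest chain of subgroups. It is at most the number of prime factors of $|A|$ counted with multiplicities, with equality if $A$ is soluble.

Let $A$ act on a soluble group $G$ of coprime order. Thompson \cite{tho} proved in 1964 that if $A$ is soluble, then $h(G)$ is bounded in terms of $h(C_G(A))$ and $\ell(A)$. Kurzweil \cite{kur71} made the bound linear. Turull \cite{tu84} brought it to the form
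\begin{equation}\label{e-tu}
h(G)\le h(C_G(A))+2\ell(A),
\end{equation}
which is best possible for each soluble $A$ \cite{tu-ex}. Khukhro and Shumyatsky \cite{ks} extended Thompson's theorem to $h^*(G)$ for arbitrary finite $G$, again for soluble $A$.

These proofs pass along a composition series of $A$ to an automorphism of prime order, and no such reduction exists when $A$ is nonsoluble. Turull \cite{tu90} allowed arbitrary $A$ under the hypothesis that its subgroups have regular orbits on the elementary abelian sections of $G$, and obtained $h(G)\le \ell(A)+\ell(C_G(A))$; see the survey \cite{tu95} and the recent account in \cite{ge}. Nonsoluble operator groups were also studied by Kurzweil \cite{kur83}. We have not been able to consult that paper, and we claim no priority for the mere existence of a bound depending on $A$.

In this paper we remove the solubility of $A$ from the theorems of Thompson and of Khukhro and Shumyatsky, with no hypothesis in its place.

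\begin{theorem}\label{t1}
Let $A$ be any group of automorphisms of a finite group $G$ with $(|A|,|G|)=1$. Then $h^*(G)$ is bounded in terms of $h^*(C_G(A))$ and $\ell(A)$. If $|G|$ is odd, then
$$h(G)\le (6\ell(A)+1)\,h(C_G(A))+6\ell(A).$$
\end{theorem}

By the Feit--Thompson theorem, if $A$ is nonsoluble, then $G$ is soluble of odd order. For such groups we prove a stronger statement, whose prototype for $A$ of prime order is in \cite{tho}.

\begin{theorem}\label{t2}
Let a finite group $A$ act on a finite group $G$ of odd order coprime to $|A|$. Then $F(C_G(A))\le F_{6\ell(A)+1}(G)$.
\end{theorem}

The proof follows the stabilizers in $A$ of vectors in successive chief factors, and shows that their length drops at least once in every six factors. It depends on the classification of finite simple groups through a theorem of Halasi and Podoski \cite{hp}.

Our next result is that, as in \eqref{e-tu}, the true coefficient of $h(C_G(A))$ is~$1$.

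\begin{theorem}\label{t3}
Let a finite group $A$ act on a finite soluble group $G$ of coprime order.
\begin{itemize}
\item[(a)] We have $h(G)\le h(C_G(A))+c$, where $c$ depends only on $|A|$.
\item[(b)] If all prime divisors of $|G|$ exceed $6|A|^2$, then $h(G)\le h(C_G(A))+2\ell(A)$.
\end{itemize}
\end{theorem}

Here we start from a tower of subgroups of $G$, as in \cite{tu84}, and construct a tower in $C_G(A)$ by a random process. The proof uses the Feit--Thompson theorem but not the classification. It gives a very large constant in (a). We expect that \eqref{e-tu} holds for all $A$ and all primes, but we have not proved this.

\medskip
Groups act on the right, and $B_\omega$ is the stabilizer of $\omega$ in $B$. We freely use the standard properties of coprime action. They include Glauberman's lemma: if $B$ acts coprimely on $N$, and $NB$ acts on a set on which $N$ is transitive, then the fixed points of $B$ form one orbit of $C_N(B)$.

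For an $\F_p$-space $U$, let $\wt U$ be its extension to the algebraic closure of $\F_p$. We identify irreducible characters $\theta$ of a $q$-group, $q\ne p$, with irreducible modules over this field, and write $e_\theta$ for the central idempotents. Linear characters of a group $R$ of exponent $q$ are written additively, as elements $\lambda\in\Hom(R,\F_q)$, and $\hat\lambda(g)$ is the corresponding root of unity. For a $p'$-group $B$ we put $e_B=|B|^{-1}\sum_{b\in B}b$.

Let $P$ have class at most $2$ and odd prime exponent, and let $\theta\ne1$ be an irreducible character of $P$. Then $P/\ker\theta$ is cyclic or extraspecial. If $Z(\theta)/\ker\theta$ is its centre, then $\theta$ is determined by its restriction to $Z(\theta)$, and $E_\theta=P/Z(\theta)$ is a symplectic space of order $\theta(1)^2$. The fixed space of any element outside $\ker\theta$ has dimension at most $\theta(1)/3$.

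\section{Fitting subgroup of the fixed points}

In this section $A$ and $G$ are as in Theorem~\ref{t2}. We fix a prime $r$ and an element $x\in O_r(C_G(A))$, and put $\Gamma=A\times\langle x\rangle$ and $\Gamma^\circ=A\cup\{x\}$. Every subgroup of $\Gamma$ is the product of its intersections with $A$ and $\langle x\rangle$. For a point $\omega$ of a $\Gamma$-set, put
$$
\ell(\omega)=\ell(A_\omega)\ \text{ if $x$ moves $\omega$},\qquad \ell(\omega)=\infty\ \text{ otherwise}.
$$
The first lemma is the main theorem of \cite{hp}.

\begin{lemma}\label{l-hp}
If a finite group acts faithfully on a finite vector space of coprime order, then some pair of vectors has trivial pointwise stabilizer. \qed
\end{lemma}

The next lemma replaces the regular orbit hypothesis. It rests on the well-known fact that a coprime module and its dual are isomorphic as permutation sets; compare \cite{ht}.

\begin{lemma}\label{l-orb}
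Let $\Delta\le\Gamma$ act on a $p$-group $R$, where $p$ divides $|G|$, and let $\omega$ be a point of an $(R\rtimes\Delta)$-set. If $m\in\Hom(R,\F_p)$ vanishes on $R_\omega$, then there is $\omega'\in\omega R$ such that every element of $\Delta\cap\Gamma^\circ$ fixing $\omega'$ also fixes $m$.
\end{lemma}

\begin{proof}
We can replace $\Delta$ by the stabilizer of the orbit $\omega R$. The $\Phi(R)$-orbits in $\omega R$ form an affine space over $M=R/R_\omega\Phi(R)$, and $m\in M^*$. It suffices to find a point of this space with the required property. Take a fixed point of $B=\Delta\cap A$ as the origin. Every subgroup of $B$ has equally many fixed points on $M$ and $M^*$, so these $B$-sets are isomorphic. Hence $D=B_m$ is the stabilizer in $B$ of some $v\in M$.

We are done unless $x\in\Delta$ and $x$ moves $m$. In that case write $M=M_0\oplus M_1$ as a $B$-module, where $M_0$ is the fixed space of the linear part of $x$. This linear part is nontrivial on $C_M(D)$, the dual of $C_{M^*}(D)$, so $C_{M_1}(D)\ne0$. If $v\in M_0$, add to it a nonzero vector of $C_{M_1}(D)$. Now $v\notin M_0$ and $B_v=B_{-v}=D$, and $x$ cannot fix both points $\pm v$.
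\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
Let $X_1=\langle x^G\rangle$, let $X_{i+1}$ be the nilpotent residual of $X_i$, and let $n=h(X_1)$. Since $x\in F_n(G)$, it suffices to prove that $n\le6\ell(A)+1$. Assume that $n\ge2$.

We construct quotients $G_n=G,G_{n-1},\dots,G_1$ admitting $A$ such that $X_i\ne1=X_{i+1}$ in $G_i$; images keep their names. Given $G_i$ with $i\ge2$, choose $P_i\le X_i$ minimal among nontrivial normal subgroups of $G_iA$ with $[P_i,X_{i-1}]=P_i$. It is a $p_i$-group for some prime $p_i$. Put $Y=O^{p_i}(X_{i-1})$. Since $[N,Y,Y]=[N,Y]$ for normal $p_i$-subgroups $N$, minimality shows that $P_i=[P_i,Y]\le Y$ and that $Z_i=C_{P_i}(Y)$ contains every smaller normal subgroup of $G_iA$. Thus $Z_i\le Z(P_i)$, and $V_i=P_i/Z_i$ is a chief factor of $G_iA$. The $p_i$th power map is a $Y$-invariant homomorphism $P_i\to Z_i$, so $P_i$ has exponent $p_i$.

Put $G_{i-1}=G_i/C_{G_i}(V_i)$. In this group $X_{i-1}$ is a nontrivial nilpotent $p_i'$-group and is the image of $Y$. In particular, $p_2\ne r$. For $i\ge3$ we have $p_{i-1}\ne p_i$, and $P_{i-1}$ acts on $V_i$ faithfully, without nonzero fixed vectors, and preserves the commutator map $V_i\times V_i\to Z_i$.

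Let $U_i=V_i^*$. Since $C_{P_i}(A)$ is normal in $C_{G_i}(A)$,
\begin{equation}\label{e-cent}
x\text{ centralizes }C_{\wt U_i}(A)\text{ whenever }p_i\ne r.
\end{equation}
As $C_{U_i}(X_1)=0$, we can define nonnegative integers
$$
s_i=\max_{0\ne u\in U_i}\ \min_{g\in G}\ \ell(ug)\qquad(2\le i\le n).
$$
The minimum does not change if it is taken over $g\in GA$. By \eqref{e-cent}, $s_2<\ell(A)$.

\begin{lemma}\label{l-mon}
Every nonzero $m\in\Hom(P_i,\F_{p_i})$ has a $G$-conjugate $m'$ with $\ell(m')\le s_i$. If $i<n$, then $s_{i+1}\le s_i$.
\end{lemma}

\begin{proof}
We can assume that $m\notin U_i$. Put $\hat P=\Hom(P_i,\F_{p_i})$ and $W=C_Y(V_i)$, with $Y$ as above. The group $Y$ centralizes $\hat P/U_i$, we have $C_{\hat P}(Y)=0$, and $Y/W$ is a $p_i'$-group. Hence $C_{\hat P}(W)=U_i$, and the $W$-orbit of $m$ is a coset $m+L$ with $0\ne L\le U_i$. After conjugation, $L$ contains a vector $u$ with $\ell(u)\le s_i$. The stabilizer of $m+L$ in $A$ fixes a point $m_0\in m+L$. An element of $A$ fixing one of $m_0\pm u$ stabilizes this $W$-orbit, and so fixes $u$. Since $x$ cannot fix both, one of them can serve as $m'$.

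For $0\ne u\in U_{i+1}$, choose a nonzero $m$ vanishing on the proper subgroup $(P_i)_u$. Conjugate both so that $\ell(m)\le s_i$, and apply Lemma~\ref{l-orb}.
\end{proof}

For $2\le i<n$, a \textit{character of level $i$} is an irreducible constituent $\theta$ of $P_i$ on $\wt U_{i+1}$. These characters are conjugate under $GA$, and they are nonlinear if $P_i$ is nonabelian. The space $E_\theta$ is a quotient of $V_i$ determined by $\theta|_{Z_i}$. For $i\ge3$ the group $P_{i-1}\Gamma_\theta$ acts on it preserving the form, and $E_\theta\cong E_\theta^*\le U_i$.

Let $I=R/Z(\theta)$ be a $\Gamma_\theta$-invariant totally isotropic subspace of $E_\theta$. We call the constituents $\lambda$ of $\theta|_R$, which are linear, \textit{weights of level $i$}. Since $e_\lambda e_\theta=e_\lambda$, distinct $\Gamma$-conjugates of $e_\lambda$ are orthogonal. The weight is \textit{stable} if $R$ is invariant under $N_\Gamma(\ker\theta)$. If $P_i$ is abelian, then Lemma~\ref{l-mon} gives a stable weight with $\ell(\lambda)\le s_i$.

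The constituents of $\theta|_R$ form an affine space over $I^*$, in which $A_\theta$ fixes a point $\lambda_0$. Given $m\in I^*$, one of the two weights $\lambda=\lambda_0\pm m$ therefore satisfies
\begin{equation}\label{e-wt}
\Gamma_\lambda\cap\Gamma^\circ\subseteq(\Gamma_\theta)_m.
\end{equation}

\begin{lemma}\label{l-drop}
Let $\lambda$ be a weight of level $i$ with $\ell(\lambda)<\infty$. If $A_\lambda$ fixes no nonzero vector of $\wt U_{i+1}e_\lambda$, then $s_{i+1}<\ell(\lambda)$. This condition holds if $p_{i+1}\ne r$.
\end{lemma}

\begin{proof}
Let $0\ne u\in U_{i+1}$. After conjugation by $GA$, we have $ue_\lambda\ne0$. Let $\lambda_1,\lambda_2,\lambda_3$ be the restrictions of $\lambda$ to $R_1=Z_i$, $R_2=Z(\theta)$, $R_3=R$, with idempotents $e_j$ and stabilizers $\Gamma_j$. Put $e_0=1$ and $\Gamma_0=\Gamma$. Then $\Gamma_{j-1}$ normalizes $R_j$.

We claim, for $j=3,2,1,0$, that there is $u'\in uR$ such that every element of $\Gamma_j\cap\Gamma^\circ$ fixing $u'e_j$ fixes $\lambda$. This is trivial for $j=3$. Given $u'$ for $j$, apply Lemma~\ref{l-orb} to $\Gamma_{j-1}$, $R_j$, $u'e_{j-1}$ and $\lambda_j$. We obtain $g\in R_j$ such that any element of $\Gamma_{j-1}\cap\Gamma^\circ$ fixing $u'ge_{j-1}$ lies in $\Gamma_j$. Such an element fixes $u'ge_j=\hat\lambda(g)u'e_j$, and hence $\lambda$. The claim follows.

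For $j=0$ we get a vector $u'$ moved by $x$ with $A_{u'}\le A_\lambda$. The inclusion is strict because $A_{u'}$ fixes $u'e_\lambda\ne0$. This proves the first assertion.

Suppose that $A_\lambda$ fixes $0\ne v\in\wt U_{i+1}e_\lambda$. The sum of the $A$-orbit of $v$ is nonzero and $A$-fixed. It is moved by $x$, since $\lambda^x\notin\lambda^A$. Hence $p_{i+1}=r$ by \eqref{e-cent}.
\end{proof}

The next two lemmas supply weights at nonabelian levels.

\begin{lemma}\label{l-next}
Let $\lambda$ be a stable weight of level $i\le n-2$ such that $A_\lambda$ fixes a nonzero vector of $\wt U_{i+1}e_\lambda$. If $P_{i+1}$ is a nonabelian $r$-group, then there is a weight $\mu$ of level $i+1$ with $\ell(\mu)\le\ell(\lambda)$.
\end{lemma}

\begin{proof}
The natural map $\bigoplus_\psi E_\psi^*\to U_{i+1}$, with $\psi$ running over the characters of level $i+1$, is surjective, and fixed points of $A_\lambda$ lift. Hence for some $\psi$, with $E=E_\psi$ and $\Delta=\Gamma_\psi$, the group $A\cap\Delta_\lambda$ fixes a nonzero vector of $\wt Ee_\lambda$. So does $\Delta_\lambda$, because the characteristic is $r$.

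Put $q=p_i$ and $\varepsilon=\sum_{j\in\F_q^*}e_{j\lambda}\in\F_rR$. This idempotent is self-adjoint on $E$. An element of $\Gamma$ taking $\theta$ to a Galois conjugate normalizes $R$, by stability. Hence distinct $\Gamma$-conjugates of $\varepsilon$ are orthogonal. The group $N=\Delta_\varepsilon$ acts on the characters $j\lambda$ through a subgroup $\bar N\cong N/\Delta_\lambda$ of $\F_q^*$. Summing over an orbit, we see that $N$ has a nonzero fixed vector in $\wt E\varepsilon$, and therefore one, say $y$, in $E\varepsilon$.

The function $f(\rho)=\langle y\rho,y\rangle$ on $R/\ker\lambda$ is $N$-invariant, and $f(\rho^{-1})=-f(\rho)$. If $-1\in\bar N$, then $f=0$, and we let $I_0$ be the span of all $y\rho$. Otherwise let $I_0$ be the span of all $y(\rho+\rho^{-1})$. In both cases $I_0$ is totally isotropic. The nonzero vectors $ye_{j\lambda}$, respectively $y(e_{j\lambda}+e_{-j\lambda})$, form a basis of $\wt I_0$, which $N$ permutes with stabilizers $\Delta_\lambda$.

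The sum $I$ of the $\Delta$-conjugates of $I_0$ is orthogonal and direct. Thus $I$ is totally isotropic, and $\wt I$ is a sum of copies of the permutation module on $\Delta_\lambda\backslash\Delta$. By the Noether--Deuring theorem, so are $I$ and $I^*$. Choose $m\in I^*$ with stabilizer $\Delta_\lambda$ and apply \eqref{e-wt}.
\end{proof}

\begin{lemma}\label{l-run}
If $5\le i<n$, the groups $P_{i-3},\dots,P_i$ are nonabelian, and $p_i\ne r$, then there is a stable weight $\lambda$ of level $i$ with $\ell(\lambda)\le s_i$.
\end{lemma}

\begin{proof}
Let $d_j$ be the degree of the characters of level $j$. A symplectic module contains the dual of each of its constituents, and no nontrivial irreducible character of a group of odd order is self-dual. Hence $d_j\ge p_j^{d_{j-1}}$ for $i-2\le j\le i$. In particular, $d=d_{i-2}\ge\min(5^3,3^5)=125$.

Let $\phi$ be a character of level $i-1$. We first bound the group induced by $\Gamma_\phi$ on $P_{i-1}/\ker\phi$. Let $Q$ and $\bar\Gamma$ be the images of $P_{i-2}$ and $\Gamma_\phi$ in $GL(E_\phi)$. Suppose that the distinct irreducible $Q$-constituents of $E_\phi$ have multiplicities $m_j$ and endomorphism fields of orders $f_j$. Then $f_j\ge2p_{i-2}+1\ge7$ and $\prod f_j^{m_j}=|E_\phi|^{1/d}$. On the $j$th constituent $Q$ induces a group of order $p_{i-2}d^2\le f_j^{d/20}$, so $|Q|\le|E_\phi|^{1/20}$.

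If a section of $\Gamma$ acts faithfully on a $p$-group $S$, where $p$ divides $|G|$, then its order is at most $|S|^3$. Indeed, Lemma~\ref{l-hp} applies to its $A$-part acting on $S/\Phi(S)$, and the other factor, being cyclic of prime-power order, has a regular orbit. Now $\bar\Gamma/C_{\bar\Gamma}(Q)$ is faithful on $Q$, and $C_{\bar\Gamma}(Q)\le\prod GL_{m_j}(f_j)$. Thus
$$|\bar\Gamma|\le|E_\phi|^{3/20+3/125}\le\phi(1)^{2/5}.$$
The group induced on $P_{i-1}/\ker\phi$ has order at most $p_{i-1}|\bar\Gamma|\le\phi(1)^{1/2}$.

This $p_i'$-group acts projectively on the module $S_\phi$ affording $\phi$. Let $S_\phi'$ be the sum of its homogeneous components of multiplicity at least $5$. The codimension of $S_\phi'$ is at most $4\phi(1)^{1/2}<\phi(1)/3$.

Choose a character $\theta$ of level $i$ such that $E_\theta^*$ contains a vector $u$ with $\ell(u)\le s_i$. Put $E=E_\theta$ and $\Delta=N_\Gamma(\ker\theta)$. Let $E'$ be the sum of the homogeneous $\Delta$-components of $E$ of multiplicity at least $5$. By Clifford theory, each nonzero $\wt Ee_\phi$ is a tensor product $S_\phi\otimes B_\phi$ of projective representations of $\Delta_\phi$. All constituents of $S'_\phi\otimes B_\phi$, and so of the induced $\Delta$-module that it generates, have multiplicity at least $5$. Hence $S_\phi'\otimes B_\phi\le\wt E'$.

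Suppose that $\gamma\in\Delta$ centralizes $E'$. Then $\gamma$ fixes each of these $\phi$. For $y\in P_{i-1}$, the fixed space of $[y,\gamma]$ on $\wt Ee_\phi$ has more than a third of the dimension, so $[y,\gamma]\in\ker\phi$. Since $S'_\phi\otimes B_\phi$ generates $\wt Ee_\phi$ under $P_{i-1}$, the element $\gamma$ centralizes $E$.

The group $\Delta$ multiplies the form on $E$ by a character $\chi$ trivial on $\Gamma_\theta$. The homogeneous component of an irreducible module $S$ is orthogonal to all components except that of $S^\dagger=S^*\otimes\chi$. Choose one module from each pair $\{S,S^\dagger\}$ occurring in $E'$, and let $J$ be their direct sum. Then $C_{\Gamma_\theta}(J)$ centralizes $E'$, and hence $E$.

Pulling back the form defines a quadratic map $\Hom_\Delta(S,E)\to\Hom_\Delta(S,S^\dagger)$. By the Chevalley--Warning theorem it has a nontrivial zero when the multiplicity of $S$ is at least $3$. This gives an isotropic copy $S_1$ of $S$, and the argument can be repeated in $S_1^\perp/S_1$. Therefore $E$ has a totally isotropic $\Delta$-submodule $I\cong J\oplus J$. By Lemma~\ref{l-hp}, the stabilizer in $\Gamma_\theta$ of some $m\in I^*$ centralizes $J$, and so fixes $u$. It remains to apply \eqref{e-wt}.
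\end{proof}

To finish the proof of Theorem~\ref{t2}, let $2\le j\le n-6$. Some level $i$ with $j\le i\le j+4$ has a stable weight $\lambda$ with $\ell(\lambda)\le s_i$. Indeed, either one of these $P_i$ is abelian, or Lemma~\ref{l-run} applies to $j+3$ or $j+4$. By Lemma~\ref{l-drop}, either $s_{i+1}<s_i$, or $p_{i+1}=r$ and $A_\lambda$ fixes a nonzero vector of $\wt U_{i+1}e_\lambda$. In the second case Lemma~\ref{l-mon} or~\ref{l-next} gives a weight $\mu$ of level $i+1$ with $\ell(\mu)\le s_i$. Then $s_{i+2}<s_i$ by Lemma~\ref{l-drop}, since $p_{i+2}\ne r$.

Thus $s_{j+6}<s_j$ in all cases. As $s_2<\ell(A)$, we conclude that $n\le6\ell(A)+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
If $|G|$ is even, then $A$ is soluble and the assertion is \cite[Theorem~1.1]{ks}. Let $|G|$ be odd. Repeated use of Theorem~\ref{t2} gives $C_G(A)\le F_k(G)$ for $k=(6\ell(A)+1)h(C_G(A))$. It remains to show that $h(G)\le6\ell(A)$ when $C_G(A)=1$.

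Let $A$ act diagonally on $W=G\wr\langle z\rangle$, where $z$ has odd prime order not dividing $|G||A|$. Then $C_W(A)=\langle z\rangle$, so $z\in F_{6\ell(A)+1}(W)$. If $j$ is least with $z\in F_j(W)$, then $z$ centralizes the base group modulo its $(j-1)$st Fitting subgroup. Hence $G=F_{j-1}(G)$.
\end{proof}

\section{The additive bound}

We need two elementary lemmas. The first is a well-known form of the uncertainty principle.

\begin{lemma}\label{l-unc}
Let an orbit of a finite group span a module $W$, and let $\xi$ be a linear map defined on $W$. Then the proportion of the orbit lying outside $\ker\xi$ is at least $\dim W\xi/\dim W$. In particular, a nonzero linear combination of $d$ linear characters is nonzero on a proportion at least $1/d$ of the group.
\end{lemma}

\begin{proof}
Choose a basis inside the orbit. Each of its translates has at least $\dim W\xi$ members outside $\ker\xi$. Now average over the group.
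\end{proof}

\begin{lemma}\label{l-line}
Let $k$ be a field of characteristic $p>2$, let $c_0\in k^d$, and let $M$ be a finite additive subgroup of $k^d$. Suppose that the vectors of $c_0+M$ differ only by permutations of coordinates. Then $\sum_bc_b^{p-2}v_b^2=0$ for all $c\in c_0+kM$ and $v\in kM$, where $kM$ is the $k$-span of $M$.
\end{lemma}

\begin{proof}
First let $c\in c_0+M$ and $v\in M$. The elementary symmetric functions $\sigma_j(T)$ of the coordinates of $c+Tv$ are constant on $\F_p$. So $\sigma_j$ is a constant polynomial for $j<p$, and $\sigma_p-\sigma_p(0)$ is a scalar multiple of $T^p-T$. The power sums of degree less than $p$ are also constant, and differentiation gives $\sum_bv_b(c_b+Tv_b)^j=0$ for $j\le p-2$. Therefore the constant $\sigma_p'$ equals
$$
\sum_{j=0}^{p-1}(-1)^j\sigma_{p-1-j}\sum_bv_b(c_b+Tv_b)^j=\sum_bv_b(c_b+Tv_b)^{p-1}.
$$
The coefficient of $T$ gives the required equation. If $c-c_0$ and $v$ are expressed in an $\F_p$-basis of $M$, this equation has degree less than $p$ in each variable. Hence it holds identically.
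\end{proof}

\begin{proof}[Proof of Theorem~\ref{t3}]
By \eqref{e-tu} we can assume that $|G|$ is odd and $A\ne1$. Let $n=h(G)$. By \cite[\S\,1]{tu84}, $G$ contains an \textit{irreducible $A$-tower} $T_1,\dots,T_n$, which has the following properties.
\begin{itemize}
\item Each $T_i$ is an $A$-invariant $p_i$-subgroup normalizing $T_j$ for $j>i$, and $p_i\ne p_{i+1}$.
\item The groups $P_n=T_n$ and $P_i=T_i/C_{T_i}(P_{i+1})$ have exponent $p_i$ and are elementary abelian or special, and $T_{i-1}$ centralizes $\Phi(P_i)$.
\item The module $V_i=P_i/\Phi(P_i)$ is irreducible under $T_1\cdots T_{i-1}A$.
\end{itemize}
Put $U_i=V_i^*$, and form the external semidirect products $N_n=T_n$ and $N_i=T_i\ltimes N_{i+1}$. The group $N_1A$ acts on $P_i$ through $N_1A/N_{i+1}$.

We choose a \textit{flag} as follows. Take $0\ne u_n\in U_n$ and put $L_n=\langle u_n\rangle$. Given $u_{i+1}$, choose an irreducible character $\theta_i$ of $P_i$ with $u_{i+1}e_{\theta_i}\ne0$, and put
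$$L_i=\Hom(P_i/\ker\theta_i,\F_{p_i})\le U_i.$$
The stabilizer of $u_{i+1}$ in $P_i$ has proper image in $P_i/\ker\theta_i$, so we can choose a nonzero $u_i\in L_i$ vanishing on it. If $P_i$ is abelian, we take $u_i=\theta_i$. Otherwise $\theta_i$ is nonlinear and $L_i=E_{\theta_i}^*$ is $T_{i-1}$-invariant. Put also $T_0=P_0=1$ and $u_0=0$.

At \textit{step} $s=0,\dots,n-1$ we shall replace the whole flag by its image under some $g\in T_s$, keeping the notation. This does not change $u_j$ or $\theta_j$ for $j\le s$. At some steps we shall \textit{mark} the level $s+1$. For the first marked level $j$ put $X_j=C_{T_j}(A)$, and for consecutive marked levels $j<j'$ put $X_{j'}=[C_{T_{j'}}(A),X_j]$. We shall ensure that $p_{j'}\ne p_j$ and that all these groups are nontrivial. Then $X_{j'}=[X_{j'},X_j]$ lies in the nilpotent residual of every normal subgroup of $C_G(A)$ containing $X_j$. Hence
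\begin{equation}\label{e-marks}
\text{the number of marked levels is at most }h(C_G(A)).
\end{equation}
Before step $s$, with $j$ the last marked level, there will be $x\in X_j$ such that
\begin{equation}\label{e-x}
L_s(x)\ne0\ \text{ if }j=s,\qquad u_sx\ne u_s\ \text{ if }j<s.
\end{equation}
Until a level is marked, all conditions on $x$ and $j$ are to be omitted.

Call $a\in A$ \textit{close} at level $s$ if it fixes $u_s$, or if it fixes $\theta_s$ and $|[L_s,a]|\le(12|A|)^2$. An element fixing the orbit $u_{s+1}P_s$ pointwise centralizes a module affording $\theta_s$. It therefore fixes $\theta_s$, centralizes $P_s/\ker\theta_s$, and fixes $u_s$.

\begin{lemma}\label{l-step}
Let $s\ge1$ and assume \eqref{e-x}.
\begin{itemize}
\item[(a)] The element $x$ fixes at most a proportion $1/p_s$ of the orbit $u_{s+1}P_s$. So does every $a\in A$ that does not fix this orbit pointwise.
\item[(b)] Suppose that $p_{s+1}\ne p_j$ and that all close elements fix this orbit pointwise. Define $X_{s+1}$ as if level $s+1$ were marked. Then at least a proportion $1/(6|A|)$ of the orbit does not vanish on $X_{s+1}$.
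\end{itemize}
\end{lemma}

\begin{proof}
Write $P=P_s$, $\theta=\theta_s$, $u=u_{s+1}$.

(a) The fixed points of $a$, if any, form a $C_P(a)$-orbit, which has $p_s$-power length. If $j<s$ and $x$ stabilizes $uP$, then it acts on the affine space of $\Phi(P)$-orbits in $uP$. Its linear part is nontrivial since it moves $u_s$. If $j=s$ and $x$ fixes $ug$, then $gxg^{-1}$ fixes $ue_\theta$. This is impossible for abelian $P$, and otherwise it determines $[x,g]$ modulo $\ker\theta$. In each case the bound follows.

(b) The close elements form the group $K=A_{u_s}=C_A(P/\ker\theta)$, which fixes $ue_\theta$. Put $\Gamma=A\times\langle x\rangle$ and $\pi=1-e_{\langle x\rangle}$; if there is no $x$, put $\Gamma=A$ and $\pi=1$. The order of $P\Gamma$ is prime to $p_{s+1}$, so we may compute traces in characteristic zero. Choose an irreducible $P\Gamma$-quotient $W$ of $\wt U_{s+1}$ in which $ue_\theta$ has nonzero image. By Clifford's theorem $K$ centralizes $We_\theta$.

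Let $W'$ be the sum of an $\langle x\rangle$-orbit of homogeneous $P$-components of $W$. Then $\dim W'\pi\ge\frac13\dim W'$. This is clear if $x$ moves the components. Otherwise, by \eqref{e-x}, either $x$ or some $[y,x]$ with $y\in P$ is an element of $P$ acting nontrivially on $W'$, and its fixed space has dimension at most $\frac13\dim W'$.

An element $a\in A$ stabilizing $W'$ stabilizes each of its components, by coprimeness. Either $a$ is trivial on $W'$, or these components have nonlinear characters $\theta'$ with $|[E_{\theta'},a]|>(12|A|)^2$. An element $\gamma$ fixing $\theta'$ acts monomially on the basis of the enveloping algebra of $\theta'$ indexed by $E_{\theta'}$. Hence its trace on $We_{\theta'}$ has modulus at most $|[E_{\theta'},\gamma]|^{-1/2}\dim We_{\theta'}$. Apply this to the elements $ax^k$, each of which has $a$ as a power. In the second case the trace of $a\pi$ on $W'$ has modulus at most $\dim W'/(6|A|)$, while in the first case it is nonnegative. Summing over $a$ and $W'$ gives
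$$|A|\dim We_A\pi\ge\tfrac13\dim W-\tfrac16\dim W.$$
Since $\ker e_A\pi$ is $\Gamma$-invariant, Lemma~\ref{l-unc} shows that $uge_A\pi\ne0$ for a proportion at least $1/(6|A|)$ of $g\in P$. Such a vector $ug$ does not vanish on $X_{s+1}$.
\end{proof}

We can now define the process, which depends on a positive integer $t$. At step $s$ we use the first of the following rules that applies, and choose $g\in T_s$ uniformly among the \textit{admissible} elements that it describes.
\begin{itemize}
\item[(1)] If a \textit{round} for $a\in A$ is in progress, then $a$ and $x$ must both move $u_{s+1}g$.
\item[(2)] If some close element $a$ does not fix $u_{s+1}P_s$ pointwise, we start a round for one such $a$. It consists of this step and the next $t-1$ steps, all performed as in (1).
\item[(3)] If $p_{s+1}=p_j$, the step is \textit{idle}, and $x$ must move $u_{s+1}g$.
\item[(4)] Otherwise this is a \textit{marking step}. We mark level $s+1$, and $L_{s+1}g$ must not vanish on $X_{s+1}$.
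\end{itemize}
These rules preserve \eqref{e-x}. By Lemma~\ref{l-step}, the proportion of admissible elements is always at least $1/(6|A|)$, and it is at least $1/3$ in a round. In a marking step with $s+1<n$ and $P_{s+1}$ nonabelian, all elements are admissible. An idle step can only come directly after a round, since $p_s\ne p_{s+1}$. By \eqref{e-marks},
\begin{equation}\label{e-count}
h(G)\le h(C_G(A))+(t+1)\cdot(\text{number of rounds}).
\end{equation}

For part (b) of the theorem take $t=1$. Here an element is close only if it fixes $u_s$, since otherwise $|[L_s,a]|\ge p_s^2>(12|A|)^2$. By Lemma~\ref{l-step}(a), the additional requirement $A_{u_{s+1}g}\le A_{u_s}$ excludes a proportion at most $|A|/p_s<1/(6|A|)$ of the elements $g$. So we can impose it at every step. Each round then makes the stabilizer strictly smaller. There are at most $\ell(A)$ rounds, and \eqref{e-count} gives (b).

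Part (a) follows from \eqref{e-count}, with $c=(t+1)|A|$, once we prove the next proposition.

\begin{proposition}\label{p-main}
If $t$ is large enough in terms of $|A|$, then with positive probability no element of $A$ has two rounds.
\end{proposition}

Stop the process as soon as an element is about to have a second round, and let $t\ge12|A|$. Fix $a\in A$, and condition on the history before the step $s_0$ at which its first round starts. Fix $i=s_0+m<n$ with $m\ge t$, and let $\Lambda$ be one of the subspaces $\langle u_i\rangle$, $L_i$. Let $\mathcal E$ be the event that the process reaches step $i$, that $a$ moves $u_s$ for $s_0<s<i$, and that at this point $\Lambda$ is $a$-invariant with $|[\Lambda,a]|\le(12|A|)^2$. A second round for $a$ implies one of these events: take the first level $i\ge s_0+t$ at which $a$ is close. It is therefore enough to prove, for large $t$, that
\begin{equation}\label{e-goal}
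\Pr(\mathcal E)\le6|A|/m^2,
\end{equation}
because then the process stops with probability at most $12|A|^2\sum_{m\ge t}m^{-2}<1$.

Assume that $\Pr(\mathcal E)>0$. The $a$-invariant subspaces in the $N_1$-orbit of $\Lambda$ form one $C_{N_1}(a)$-orbit. For such a subspace let $H$ be its stabilizer in $N_1$, and let $Y=[H,a]$. For $j<i$ let $H_j$ and $Y_j^k$ be the images in $P_j$ of $H\cap N_j$ and $Y^{(k)}\cap N_j$, where $Y^{(k)}$ is the $k$th derived subgroup. Let $M_j\le U_j$ be the annihilator of $H_j$, and let $M_i$ be the subspace itself. The numbers
$$r_j=|[M_j,a]|$$
do not depend on the invariant subspace chosen. By conjugation we attach $H$, $Y$, $H_j$, $Y_j^k$, $M_j$ to every member of the orbit, so that they move together with the flag.

Let $\cA_s$ be the event that, before step $s$, the $N_s$-orbit of $\Lambda$ contains an $a$-invariant subspace. These events decrease, and $\mathcal E\subseteq\cA_i$. If $\cA_s$ holds, then $M_s$, $H_{s-1}$, $Y_{s-1}^k$ are $a$-invariant, and the invariant subspaces in this orbit are conjugate under $C_{N_s}(a)$. Since $[M_s,a]$ vanishes on $H_s$ and on $C_{P_s}(a)$,
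\begin{equation}\label{e-coset}
\text{the elements $g\in T_s$ leading to $\cA_{s+1}$ lie in one coset of }[M_s,a]^\perp.
\end{equation}
This subgroup has index $r_s$, so the conditional probability of $\cA_{s+1}$ is at most $6|A|/r_s$. We can therefore assume that $r_j\le m^2$ for $s_0\le j\le i$.

Coprime action of $Y_j^k$ on $V_{j+1}$ gives, for $j+1<i$,
\begin{equation}\label{e-deep}
[H_{j+1},Y_j^k]=[H_{j+1},Y_j^k,Y_j^k]\le Y_{j+1}^{k+1}\quad\text{modulo }\Phi(P_{j+1}).
\end{equation}

\begin{lemma}\label{l-w}
There is an integer $w=O(\log\log m)$ with the following properties.
\begin{itemize}
\item[(a)] The group $Y_j^w$ fixes $u_{j+1}$ for $s_0\le j<i$.
\item[(b)] If $s_0\le s<i-w$, $\cA_s$ holds, $a$ moves $u_s$, and $p_s\ge5$, then $r_j\ge5$ for some $j$ with $s\le j\le s+w$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that $Y_j^k$ does not centralize $M_{j+1}$. Working at an $a$-invariant subspace, we find a $Y\langle a\rangle$-composition factor $M$ of $M_{j+1}$ on which $Y^{(k)}$ is nontrivial. If a soluble group is generated by the conjugates of $a$, then $\dim M\le4\dim[M,a]$ for each nontrivial irreducible module $M$ \cite{fgg}. This applies to $Y\langle a\rangle$, so $\dim M\le8\log_3m$. A soluble completely reducible linear group of degree $d$ has derived length $O(\log2d)$ \cite{dix}. Hence $k<w$ for a suitable $w=O(\log\log m)$.

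In this situation we also have $r_{j+1}\ge5$. Otherwise $|[M,a]|=3$. Let $\bar Y\ne1$ be the image of $Y$ on $M$. For $y\in F(\bar Y)$, the element $[y,a]$ has order prime to $6$ and acts faithfully on an $\F_3$-space of dimension at most $2$, so it is trivial. Then $a$ centralizes $F(\bar Y)$, contrary to $\bar Y=[\bar Y,a]\ne1$.

Now suppose that $Y_j^k$ centralizes $M_{j+1}$ and moves $u_{j+1}$. Then $j+1<i$, since $u_i\in M_i$. By \eqref{e-deep}, $Y_{j+1}^{k+1}$ covers $[V_{j+1},Y_j^k]$, on which $u_{j+1}$ does not vanish. So $Y_{j+1}^{k+1}$ moves $u_{j+2}$. For $k=w$ this could be repeated indefinitely, which proves (a).

In (b) we can assume that $r_s=1$. Then $H_s$, and so $Y_s^0$, covers $[V_s,a]$. Hence $Y_s^0$ moves $u_{s+1}$. If $r_j<5$ for $s<j\le s+w$, the preceding paragraphs show that $Y_{s+w}^w$ moves $u_{s+w+1}$, contrary to (a).
\end{proof}

Part (b) deals with rounds. In a marking step, however, all admissible elements may lie in the coset \eqref{e-coset}. We shall show that this cannot persist for long.

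Suppose that steps $s-1$ and $s$ are marking steps, and put $K_s=A_{u_s}$. Let $R$ be an $A$-invariant abelian subgroup of $P_s$ such that $\theta_s|_R$ has at most $p_s^{|A|}$ distinct constituents, all conjugate under $P_s$. Call a constituent $\kappa$ \textit{good} if $A_\kappa=K_s$ and $\kappa$ is nonzero on some element of $R$ in the image of $X_s$. For abelian $P_s$ we take $R=P_s$, and $u_s$ is good. Some constituent $\kappa_*$ has $u_{s+1}e_{\kappa_*}\ne0$. For uniform $g\in T_s$, the constituent $\kappa=\kappa_*^g$ is uniformly distributed and $u_{s+1}ge_\kappa\ne0$.

Let $\kappa$ be good, and let $v\in u_{s+1}P_s$ satisfy $ve_\kappa\ne0$. Since $K_s$ fixes $ve_\kappa$, there is a $K_s$-invariant functional $\varphi$ on $\wt U_{s+1}$ that factors through $e_\kappa$ and has $\varphi(v)\ne0$. We call the scalars $u_b=\varphi(ub^{-1})$, for $b\in K_s\backslash A$, the \textit{coordinates} of $u\in\wt U_{s+1}$. The group $A$ permutes the coordinates, and $\rho\in R$ multiplies $u_b$ by $\hat\kappa^b(\rho)$. Put
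$$f(\rho)=\sum_b(v\rho)_b=\sum_bv_b\,\hat\kappa^b(\rho)\qquad(\rho\in R).$$
If $f(\rho)\ne0$, then $v\rho e_Ae_\kappa\ne0$, so that $X_s$ moves $v\rho e_A$. Thus $v\rho$ is then an admissible outcome of step $s$.

\begin{lemma}\label{l-good}
Let $\kappa$ be good at level $s$, let step $s+1$ also be a marking step, and let $P_{s+1}$ be nonabelian with centre $Z$. Equip $V_{s+1}$ with the form given by $\theta_{s+1}$, and put $\varepsilon=\sum_{j\ne0}e_{j\kappa}$ and $V'=C_{V_{s+1}}(K_s)\varepsilon$. Then $K_{s+1}=K_s$, and the form is nonzero on $V'$.

Let $y\in C_{P_{s+1}}(K_s)$ have image in $V'$ outside the radical of the form. Then $R'=Z\times\prod_{b\in K_s\backslash A}\langle y^b\rangle$ is abelian. Let $\eta\in\Hom(R',\F_{p_{s+1}})$ be $1$ on $y$ and $0$ on the other factors. Conjugation by some element of $V'$ adds $\eta$ to every constituent of $\theta_{s+1}|_{R'}$. For a proportion at least $(4|A|)^{-|A|}$ of these constituents $\kappa'$, both $\kappa'$ and $\kappa'+\eta$ are good.
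\end{lemma}

\begin{proof}
The group $K_s$ fixes $u_{s+1}$, and $K_{s+1}$ centralizes $L_{s+1}\supseteq u_{s+1}P_s$. Hence $K_{s+1}=K_s$. The span of $u_{s+1}P_s$ involves $\kappa$, so $L_{s+1}$ does not vanish on $V'$. Also $V'$ is an orthogonal direct summand of $V_{s+1}$. Therefore the form is nonzero on $V'$, and $y$ pairs nontrivially with $V'$.

Since $\kappa$ is nonzero on an $A$-fixed element, $\kappa^b=j\kappa$ implies $j=1$ and $b\in K_s$. So the self-adjoint idempotents $\varepsilon^b$ are pairwise orthogonal. As $R$ centralizes $Z$, the subspaces $V_{s+1}\varepsilon^b$ commute with one another. This gives the assertions on $R'$ and on conjugation. The constituents of $\theta_{s+1}|_{R'}$ are obtained from one of them by changing freely its values on those $y^b$ that lie outside the radical.

The image of $\prod_by^b$ lies in $[C_{V_{s+1}}(A),X_s]$, so some $x'\in Z\prod_by^b$ lies in the image of $X_{s+1}$. Let $B$ be the stabilizer in $A$ of $\theta_{s+1}|_Z$. A constituent $\kappa'$ is good if $\kappa'(x')\ne0$ and $\kappa'(y^b)\ne\kappa'(y)$ for all $b\in B\setminus K_s$. These conditions exclude at most $|A|$ points on each line $\kappa'+\F_{p_{s+1}}\eta$, which suffices if $p_{s+1}>4|A|$. Otherwise there are at most $(4|A|)^{|A|}$ constituents, and one pair is enough. Since $|B:K_s|$ is prime to $p_{s+1}$, some constituent $\kappa_0$ is constant on $y^B$ and zero on $x'$. Then $\kappa_0+\eta$ and $\kappa_0+2\eta$ are good.
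\end{proof}

Put $\delta=(12|A|)^{-|A|-2}$. Call step $s<i$ \textit{blocked} if steps $s-1$ and $s$ are marking steps, $a$ moves $u_s$, $\cA_s$ holds, and the conditional probability that $\cA_{s+1}$ fails is less than $\delta$.

\begin{lemma}\label{l-block}
If step $s$ is blocked and $\kappa$ is good, then for every $\mu\in[M_s,a]$ the character $\kappa+\mu|_R$ is $A$-conjugate to $\kappa$ and has stabilizer $K_s$ in $A$.
\end{lemma}

\begin{proof}
We can assume that $r_s>1$, and then $p_s\le r_s\le12|A|$ by \eqref{e-coset}. So $v=u_{s+1}g$ satisfies $ve_\kappa\ne0$ for a proportion at least $(12|A|)^{-|A|}$ of the elements $g$. Suppose that for each such $v$ the support of $f$ meets two cosets of $J=R\cap[M_s,a]^\perp$. By Lemma~\ref{l-unc} and \eqref{e-coset}, a proportion at least $1/(12|A|^2)$ of each corresponding coset $gR$ is admissible and makes $\cA_{s+1}$ fail. This is impossible in a blocked step.

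Thus some $f$ is supported on one coset of $J$. The set of characters occurring in it, which contains $\kappa$, is then invariant under adding $\mu|_R$. These characters $\kappa^b$ satisfy $ve_{\kappa^b}\ne0$. As $K_s$ centralizes the span of $vR$, it fixes them, and it is their full stabilizer by comparison of orders.
\end{proof}

Let $\kappa$ be good, let $S\le R$ be $a$-invariant, and suppose that $\sigma=\kappa|_S$ is moved by $a$. Let $z_\tau(u)$ be the sum of the coordinates $u_b$ with $\kappa^b|_S=\tau$. Put $z=z_\sigma+z_{\sigma^a}$ if $\sigma^{a^2}=\sigma$, and $z=z_\sigma$ otherwise. We say that the flag has \textit{depth $k$ after step $s$} if $\cA_{s+1}$ holds and, for some good $\kappa$ of level $s$ and some choice of coordinates, with $S=R\cap H_s$,
$$\sigma^a\ne\sigma,\qquad \sigma(R\cap Y_s^k)\ne0,\qquad z(u_{s+1})\ne0.$$
In this case $Y_s^k$ moves $u_{s+1}$. By Lemma~\ref{l-w}(a), depth $w$ never occurs for $s\ge s_0$.

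\begin{lemma}\label{l-depth}
Let step $s$ be blocked. Suppose that either $P_s$ is abelian and $k=0$, or the flag has depth $k-1$ after step $s-1$. Then, with conditional probability at least $\delta$, either $\cA_{s+1}$ fails or the flag has depth $k$ after step $s$.
\end{lemma}

\begin{proof}
Given $R\le P_s$, call $g\in T_s$ \textit{promising} if there is a good $\kappa$ such that $u_{s+1}ge_\kappa\ne0$, $\kappa$ is nonzero on $R\cap(Y_s^k)^g$, and $\kappa-\kappa^a$ is nonzero on $R\cap H_s^g$. These conditions and these two subgroups depend only on the coset $gR$. We first find $R$ for which a proportion at least $\frac12(4|A|)^{-|A|}$ of the elements are promising. In the following two cases, $\sigma$, $z$ and the coordinates refer to the depth after step $s-1$.

\smallskip
\textit{Case 1: $P_s$ is abelian.} Take $R=P_s$ and $\kappa=u_s$. By Lemma~\ref{l-block}, the coset $u_s+[M_s,a]$ lies in one $A$-orbit and contains no $a$-fixed vector. If $u_s|_{H_s}$ were $a$-invariant, the coset would contain $u_se_{\langle a\rangle}$. So $\kappa-\kappa^a$ is nonzero on $H_s$, and $\kappa$ is nonzero on $[H_s,a]\le Y_s^0$. For $k=0$ all elements are therefore promising.

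Let $k>0$, and suppose that $u_se_\sigma$ and $u_se_{\sigma^a}$ both lie in $\wt M_s$. Put
$$c=u_s+u_se_{\sigma^a}(a-1),\qquad y=ce_\sigma\in\wt M_s,\qquad v=y(a-1).$$
Then $ce_{\sigma^a}=0$, and the coordinates of $y$ add up to $z(u_s)$. Lemma~\ref{l-line}, applied to the coordinates with $p=p_s$, gives
$$0=\sum_bc_b^{p-2}v_b^2=\sum_by_b^p=z(u_s)^p,$$
a contradiction. So $u_s$ has a nonzero $\sigma$- or $\sigma^a$-component modulo $\wt M_s$. Hence $u_s$ does not vanish on $[H_s,Y_{s-1}^{k-1}]$, nor, by \eqref{e-deep}, on $Y_s^k$. Again all elements are promising.

\smallskip
\textit{Case 2: $P_s$ is nonabelian.} Apply Lemma~\ref{l-good} to the good character of level $s-1$, obtaining $V'$, $y$, $\eta$ and $R=R'$. Let $\kappa$ and $\kappa+\eta$ be good, and let $\mu\in[M_s,a]$. By Lemma~\ref{l-block}, adding $\mu$ to either character preserves the multiset of its values on the $y^b$. The two characters differ only at $y$, and subtraction of the multisets gives $\mu(y)=0$. The possible elements $y$ span $V'$, so $[M_s,a]$ vanishes on $V'$.

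Then $M_s$ also vanishes on $V'$. Indeed, $\wt V'$ is a sum of eigenspaces for nonzero multiples $\tau$ of $\sigma$. The $\tau$-eigenspace can pair nontrivially only with the component $\wt M_se_{-\tau}$. For $\mu$ in this component, both $\mu a$ and $\mu a-\mu$ vanish on the eigenspace, the former because $\tau^a\ne\tau$.

Thus $H_s$ covers $V'$. By \eqref{e-deep} and the depth condition, so does $Y_s^k$. Taking commutators, we get $Z\cap Y_s^k\not\le\ker\theta_s$. So every constituent of $\theta_s|_R$ is nonzero on $R\cap(Y_s^k)^g$, for every $g$.

Choose $h\in H_s$ whose action adds $\eta$ to the constituents. For every $g$, the group $R\cap H_s^g=R\cap H_s^{hg}$ meets $yZ$, where $\eta-\eta^a$ is nonzero since $a\notin K_s$. If $\kappa_*^g$ and $\kappa_*^{hg}=\kappa_*^g+\eta$ are both good, it follows that one of $g$, $hg$ is promising. This gives the required proportion.

\smallskip
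Now fix a promising $g$ with its $\kappa$, and put $v=u_{s+1}g$ and $S=R\cap H_s^g$. It remains to show that a proportion at least $|A|^{-2}$ of $gR$ is admissible and gives the desired outcome. If $S$ is not $a$-invariant, then $\cA_{s+1}$ fails throughout $gR$, and we apply Lemma~\ref{l-unc} to $f$. Otherwise define $\sigma$ and $z$ from $\kappa$ and $S$. The function $f(\rho)z(v\rho)$ is a combination of at most $|A|^2$ characters, so we need only show that it is nonzero.

Choose a coset of $S$ in $R$ on which $z_\sigma(v\rho)\ne0$. Since
$$z_\tau(v\rho)=|S|^{-1}\sum_{h\in S}f(\rho h)\hat\tau(h)^{-1},$$
the support of $f$ meets this coset. This is enough if $z=z_\sigma$. Let $z=z_\sigma+z_{\sigma^a}$, and suppose that $z(v\rho)$ vanishes on this part of the support. Then this part lies in one coset of $\ker(\sigma-\sigma^a)$, and the displayed formula gives $z_\sigma(v\rho)=z_{\sigma^a}(v\rho)$ there. Hence $z(v\rho)=2z_\sigma(v\rho)\ne0$, a contradiction.
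\end{proof}

\begin{proof}[Proof of Proposition~\ref{p-main}]
Among the steps $s_0<s<i$ take $N=\lfloor(m-1)/(2w+3)\rfloor$ disjoint intervals of $2w+3$ consecutive steps. Call an interval \textit{bad} if its steps are all performed, they all belong to rounds or are all marking steps, and for each of them $a$ moves $u_s$ and $\cA_{s+1}$ holds. There are at most $|A|$ rounds, so on $\mathcal E$ all but at most $2|A|$ intervals are bad. We claim that, given any earlier history, an interval is bad with probability at most $1-\delta^{w+1}$.

Let $s_1$ be its first step. Suppose that this step belongs to a round, or that $P_{s_1+1},\dots,P_{s_1+w+2}$ are all nonabelian. If the interval is bad, then at least a third of the elements are admissible at each of the steps $s_1,\dots,s_1+w+1$. One of $p_{s_1}$, $p_{s_1+1}$ is at least $5$, so by Lemma~\ref{l-w}(b) one of these steps has $r_j\ge5$. The $r_j$ are not random, and \eqref{e-coset} bounds the probability by $3/5$.

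Otherwise $P_s$ is abelian for some $s$ with $s_1<s\le s_1+w+2$. Consider the steps $s,\dots,s+w$ in turn. If we reach a step that is not blocked, then the interval fails to be bad with conditional probability at least $\delta$. At blocked steps we apply Lemma~\ref{l-depth} with $k=0,1,\dots$. Each time, with probability at least $\delta$, either the interval fails to be bad or the next depth is reached. Since depth $w$ is impossible, the claim follows.

Consequently
$$\Pr(\mathcal E)\le N^{2|A|}\bigl(1-\delta^{w+1}\bigr)^{N-2|A|}.$$
As $w=O(\log\log m)$, we have $\delta^{w+1}\ge(\log m)^{-C}$ with $C$ depending only on $|A|$. So the right-hand side is at most $m^{-2}$ when $m$ is large in terms of $|A|$. This proves \eqref{e-goal}.
\end{proof}

With Proposition~\ref{p-main} established, Theorem~\ref{t3} is proved.
\end{proof}

\end{document}
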